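\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Dyson's lemma]{Dyson's lemma for arbitrary line bundles on products of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\bl}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cau}[thm]{Caution}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

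\begin{abstract}
We extend Dyson's lemma to arbitrary line bundles on a product of any
number of curves. The inequality known for products of projective lines
(Esnault--Viehweg) and for products of two curves (Vojta) turns out to be
false for three curves. We replace it with a numerical criterion, valid for
all monomial vanishing conditions, which is necessary and sufficient up to
an explicit error. For vanishing conditions at points, we also prove an
asymptotically sharp Dyson lemma on products of varieties of any dimension,
under a numerical hypothesis on the proper product subvarieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dyson's lemma says that, when the degrees of a line bundle on a product
decrease rapidly, a section cannot vanish at given points much more than a
count of constants allows. The purpose of this paper is to find the correct
form of this principle for arbitrary line bundles and any number of factors.

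Let $L$ be a divisor on a product $C_1\times\cdots\times C_m$ of smooth
projective curves, of degree $d_i>0$ along $C_i$. Let
$\zeta_1,\dots,\zeta_M$ be points, no two of which share a coordinate.
Suppose that a non-zero section of $L$ has index at least $t_j$ at $\zeta_j$
with respect to $(d_1,\dots,d_m)$ (see Definition \ref{type}). Write $V(t)$
for the volume of $\{u\in[0,1]^m\mid \sum u_i\le t\}$. The classical forms of
Dyson's lemma state that
\begin{equation}\label{classical}
\sum_{j=1}^M V(t_j)\le \frac{L^m}{m!\,d_1\cdots d_m}+o(1)
\qquad\text{as all } d_i/d_{i+1}\to\infty .
\end{equation}
For $\bP^1\times\bP^1$ this is due to Dyson \cite{dy}, with refinements by
Bombieri \cite{bo} and Viola \cite{vi}. Esnault and Viehweg \cite{ev} proved
it for $(\bP^1)^m$ by means of weak positivity of direct images, and deduced
Roth's theorem. Nakamaye \cite{na} gave another proof by differentiating
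sections, in the spirit of Faltings' product theorem \cite{fa}. Vojta
\cite{v1} proved \eqref{classical} for arbitrary divisors on a product of two
curves, and used it in his proof of the Mordell conjecture \cite{v2}. There it
is essential that $L$ may involve correspondences, so that $L^2$ can be much
smaller than $2d_1d_2$.

These results leave two problems. What is Dyson's lemma for an arbitrary
divisor on a product of three or more curves? And what is it when the factors
have higher dimension? Wessler \cite{we} extended the weak positivity part of
\cite{ev} to higher-dimensional factors and obtained a quantitative product
theorem. As far as we know, a sharp numerical statement has not been available
in either case.

We first observe that \eqref{classical} is false for $m=3$ (Example
\ref{counter}). We then solve the first problem: we determine which monomial
vanishing conditions can be satisfied, up to an explicit error of the same
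order as in \cite{ev}. Finally we treat the second problem for vanishing
conditions at points. Here our answer is less complete. It has a hypothesis on
proper product subvarieties, which cannot simply be dropped, and we do not
compute how fast the degrees have to decrease.

\subsection{Main Results}

The ground field is $\mathbb C$. For an ideal sheaf $\fa$ we write
$L\bl{\fa}=\pi^*L-E$, where $\pi$ is the blow-up of $\fa$ and $E$ is the
divisor defined by $\fa$ on it.

\begin{say}\label{intro1}
Section \ref{sec2} contains the positivity theorem on which our results for
curves rest. Let $X=C_1\times\cdots\times C_m$, with projections $p_i$, and
let $F_i$ be a fiber of $p_i$. Fix finite sets $S_i\subset C_i$, and put
$\kappa_i=\max\{0,\,2g(C_i)-2+\#S_i\}$. For a $\bQ$-divisor $L$ of degree $d_i$
along $C_i$ we define
$$
L^{(0)}=L,\qquad
L^{(1)}=L+\sum_{i=1}^{m-1}\kappa_i(d_{i+1}+\cdots+d_m)F_i,\qquad
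L^{(l+1)}=(L^{(l)})^{(1)}.
$$
The difference $L^{(l)}-L$ is negligible when the $d_i$ decrease rapidly
(Remark \ref{error}). An ideal is called \emph{monomial} if it is locally
generated by monomials in the equations of the fibers $p_i^{-1}(z)$, $z\in S_i$.

\begin{theorem}[cf.~Theorem \ref{pos}]
Let $s$ be a non-zero section of a divisor $L$ on $X$, and let $\fa(s)$ be the
smallest monomial ideal containing $s$. Then $L^{(1)}\bl{\fa(s)}$ is nef.
\end{theorem}

The idea of reading Dyson's lemma as a nefness statement, and the shape of
the error term, come from \cite{ev}. As in \cite{fa} and \cite{na}, we
differentiate. A section of a general $L$ has no global derivatives, so we use
only leading terms along a chain of subvarieties.
\end{say}

\begin{say}
Section \ref{sec3} makes this numerical. We call a monomial ideal
\emph{admissible} for $L$ if it satisfies the finitely many inequalities of
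Definition \ref{adm}. They involve only its Newton polyhedra and the
self-intersection numbers of $L$ on partial products (Lemma \ref{formula}).

\begin{theorem}[cf.~Theorem \ref{criterion}]
Let $\fb$ be a monomial ideal. If $H^0(X,L\otimes\fb)\ne0$, then $\fb$ contains
an ideal that is admissible for $L$. Conversely, if $\fb$ contains such an
ideal, then
$$
H^0\bigl(X,\,r(L^{(m-1)}+\delta\textstyle\sum F_i)\otimes\fb^r\bigr)\ne0
$$
for every rational $\delta>0$ and all large and divisible $r$.
\end{theorem}

The points may share coordinates, the weights may vary from point to point,
and the indices may be of any size. For indices below an explicit threshold,
the classical inequality survives.

\begin{theorem}[cf.~Theorem \ref{vojta}, Corollary \ref{vojta2}]
In the situation of \eqref{classical}, with $m\ge2$ and
$S_i=\{p_i(\zeta_j)\}_j$, put
$$
\tau=\min_{\emptyset\ne I\subsetneq\{1,\dots,m\}}
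\left(\frac{(L^{(1)})^{\#I}\cdot C_I}{\prod_{i\in I}d_i}\right)^{1/\#I},
\qquad C_I=\prod_{i\in I}C_i\times\{\text{point}\}.
$$
Then
$$
\sum_{j=1}^MV(\min\{t_j,\tau\})\le\frac{(L^{(2)})^m}{m!\,d_1\cdots d_m}
=\frac{L^m}{m!\,d_1\cdots d_m}+o(1).
$$
\end{theorem}
\end{say}

\begin{say}
Section \ref{sec4} treats a product $X$ of arbitrary projective varieties. It
can be read directly after \ref{prelim}. Its main result, Theorem
\ref{higher}, says that if the count of constants is respected on every proper
product subvariety and a section exists, then the count is respected on $X$
up to $\varepsilon$. The following is a special case.

\begin{theorem}[cf.~Corollary \ref{spread}]
Let $X_1,\dots,X_m$, $m\ge2$, be smooth projective varieties of dimensions
$n_i\ge1$ with very ample divisors $H_i$, and put $n=\sum n_i$. Let $M$ be
large, and let $\zeta_1,\dots,\zeta_M$ be points whose projections to each
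$X_i$ are very general. If a non-zero section of $\sum d_ip_i^*H_i$ has index
at least $t$ at every $\zeta_j$, then
$$
M\,\frac{t^n}{n!}\le(1+o(1))\prod_{i=1}^m\frac{H_i^{n_i}}{n_i!}
\qquad\text{as all } d_i/d_{i+1}\to\infty.
$$
\end{theorem}
\end{say}

\subsection{Preliminaries}\label{prelim}

Varieties are irreducible and reduced. Divisors are Cartier, and we identify
them with line bundles. We write $e(\fa)$ for the sum of the Samuel
multiplicities of an ideal $\fa$ with finite cosupport.

\begin{lem}\label{standard}
Let $W$ be a projective variety of dimension $k\ge1$, $L$ a $\bQ$-divisor on
$W$, and $\fa\ne0$ an ideal sheaf.
\begin{itemize}
\item[(a)] If $L\bl{\fa}$ is big, then $H^0(W,rL\otimes\fa^r)\ne0$ for all large
and divisible $r$. If $L\bl{\fa}$ is pseudo-effective and $A$ is an ample
$\bQ$-divisor on $W$, then $(L+A)\bl{\fa}$ is big.
\item[(b)] {\em(Siu's inequality.)} If $A$ and $B$ are nef $\bQ$-divisors on $W$,
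then $\vol(A-B)\ge A^k-kA^{k-1}\cdot B$.
\item[(c)] Suppose that $\fa$ has finite cosupport. Then
$L\bl{\fa}^k=L^k-e(\fa)$ and $L\bl{\fa}^{k-1}\cdot\pi^*A=L^{k-1}\cdot A$ for
every $\bQ$-divisor $A$. If $L$ is nef and $e(\fa)\le L^k$, then $L\bl{\fa}$ is
pseudo-effective, and it is big if $e(\fa)<L^k$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $\pi_*\cO(-rE)=\fa^r$ for $r\gg0$ and $\pi^*A$ is big.
For (b), see \cite[Theorem 2.2.15, Example 2.2.33]{la}. The equalities in (c)
are standard. For nef $L$ we have
$h^0(rL\otimes\fa^r)\ge(L^k-e(\fa))r^k/k!+o(r^k)$. This gives the last
assertion, after adding a small ample divisor if $e(\fa)=L^k$.
\end{proof}

\begin{defn}[Vanishing conditions at points]\label{type}
Let $X=X_1\times\cdots\times X_m$ be a product of projective varieties,
$\zeta_1,\dots,\zeta_M\in X$ distinct points, and $a=(a_{ji})$ a matrix of
positive real numbers. Let $\fm_{ji}$ be the ideal of
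$p_i^{-1}(p_i(\zeta_j))$. We denote by $\cI_a$ the ideal, cosupported at the
$\zeta_j$, whose stalk at $\zeta_j$ is
$$
\sum_{\gamma_1/a_{j1}+\cdots+\gamma_m/a_{jm}\ge1}
\fm_{j1}^{\gamma_1}\cdots\fm_{jm}^{\gamma_m}.
$$
A section has \emph{index at least $t$} at $\zeta_j$ with respect to
$(d_1,\dots,d_m)$ if it lies in this stalk for $a_{ji}=td_i$. For a
\emph{product subvariety} $Z=Z_1\times\cdots\times Z_m$ of positive dimension
we put
$$
\mu(Z)=\sum_{j=1}^M\prod_{i=1}^m a_{ji}^{\dim Z_i}\,\mult_{p_i(\zeta_j)}Z_i .
$$
\end{defn}

\begin{lem}\label{mult}
If the $a_{ji}$ are integers, then $e(\cI_a\cO_Z)=\mu(Z)$.
\end{lem}

\begin{proof}
Let $\zeta_j\in Z$. Choose a system of parameters $(y_{il})_l$ that generates a
reduction of the maximal ideal of $Z_i$ at $p_i(\zeta_j)$. At $\zeta_j$, the
ideal $\cI_a\cO_Z$ is integral over the parameter ideal
$(y_{il}^{a_{ji}})_{i,l}$. The multiplicity of a parameter ideal is the local
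degree of the map that it defines, and here this degree is the $j$-th term of
$\mu(Z)$.
\end{proof}

\begin{rem}\label{scale}
We have $\cI_a^r\subset\cI_{ra}$. In proving an upper bound for $\mu(X)$, we may
therefore assume that $a$ is integral: decrease the $a_{ji}$ slightly to
rational numbers, replace the section by a power, and pass to the limit at the
end. All the hypotheses and bounds below are homogeneous under this scaling.
\end{rem}

\section{Leading terms and Positivity theorem}\label{sec2}

In Sections \ref{sec2} and \ref{sec3} we use the notation of \ref{intro1}, and
put $\Delta=\sum p_i^*S_i$. A \emph{coordinate subvariety} is a subvariety
$Z=\prod_{i\in I}C_i\times\{z\}$ with $I\ne\emptyset$ and $z=(z_i)_{i\notin I}$.
It is again a product of curves with marked sets $S_i$. If all $d_i\ge0$, then
$L^{(1)}|_Z-(L|_Z)^{(1)}$ is numerically a non-negative combination of fibers.
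Multi-indices are ordered componentwise.

\subsection{Leading terms}

\begin{defn}[Leading exponent]\label{lead}
Let $s$ be a section of $L$ and $W\subset X$ a subvariety. On a Zariski open set
meeting $W$, choose a trivialization of $L$ and generators $\partial_i$ of the
tangent sheaves $T_{C_i}$. We call $\alpha\in\mathbb Z_{\ge0}^m$ a \emph{leading
exponent} of $s$ along $W$ if $\partial^\alpha s|_W\ne0$ and
$\partial^\gamma s|_W=0$ for all $\gamma<\alpha$.
\end{defn}

Suppose that we multiply $s$ by a function $u$, and $\partial_i$ by a function
$u_i$ on $C_i$. By Leibniz' rule, $\partial^\alpha s$ becomes
\begin{equation}\label{leibniz}
u\prod_iu_i^{\alpha_i}\cdot\partial^\alpha s
+(\text{a combination of the }\partial^\gamma s,\ \gamma<\alpha).
\end{equation}
So leading exponents do not depend on the choices. For a leading exponent
$\alpha$, the functions $\partial^\alpha s|_W$ glue to a non-zero global section
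of $(L+\sum\alpha_ip_i^*K_{C_i})|_W$. Whenever $\partial^\alpha s|_W\ne0$ for
some choice, there is a leading exponent $\le\alpha$.

\begin{lem}\label{key}
Let $\Gamma\subset X$ be a curve that dominates every $C_i$, and let $s$ be a
non-zero section of $L$. Then $s$ has a leading exponent $\alpha$ along $\Gamma$
with $\alpha_i\le d_{i+1}+\cdots+d_m$ for every $i$.
\end{lem}

\begin{proof}
Let $\Gamma_k$ be the image of $\Gamma$ in $C_1\times\cdots\times C_k$, and put
$$
W_k=\Gamma_k\times C_{k+1}\times\cdots\times C_m .
$$
Then $W_1=X$ and $W_m=\Gamma$. We show by induction on $k$ that $s$ has a
leading exponent $\alpha$ along $W_k$ with $\alpha_i\le d_{i+1}+\cdots+d_k$ for
$i<k$ and $\alpha_i=0$ for $i\ge k$. For $k=1$ we take $\alpha=0$.

Let $\alpha$ be such an exponent for some $k<m$. Near a general point,
parametrize $\Gamma_{k+1}$ analytically by $t\mapsto(\varphi(t),t)$, where $t$ is
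a local coordinate on $C_{k+1}$ and $\varphi(t)\in\Gamma_k$. Put
$$
U(t,y,w)=(\partial^\alpha s)(\varphi(t),y,w),
\qquad y\in C_{k+1},\quad w\in\textstyle\prod_{i>k+1}C_i .
$$
The points $(\varphi(t),y,w)$ are Zariski dense in $W_k$, so $U\not\equiv0$.
Write $U=(t-y)^\nu U'$ with $U'(t,t,w)\not\equiv0$.

Since $\alpha$ is a leading exponent and $\alpha_{k+1}=0$, the function
$y\mapsto U(t,y,w)$ is the germ of a global section of a line bundle of degree
$d_{k+1}$ on $C_{k+1}$. For general $(t,w)$ it has a zero of order exactly $\nu$
at $y=t$. Hence $\nu\le d_{k+1}$.

Now we differentiate with respect to $t$ instead of $y$. We have
$$
(\partial^\nu U/\partial t^\nu)|_{y=t}=\nu!\,U'(t,t,w)\not\equiv0.
$$
By the chain rule, the left hand side is a combination of the functions
$(\partial^{\alpha+\gamma}s)(\varphi(t),t,w)$ with $|\gamma|\le\nu$ and
$\gamma_i=0$ for $i>k$. Thus $\partial^{\alpha+\gamma}s|_{W_{k+1}}\ne0$ for one
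such $\gamma$. Any leading exponent $\le\alpha+\gamma$ along $W_{k+1}$ satisfies
the bounds for $k+1$.
\end{proof}

\subsection{Positivity theorem}

We recall the definition of monomial ideals in coordinates. For $x\in X$, let
$x_i$ be a local parameter of $C_i$ at $p_i(x)$, and call it \emph{special} if
$p_i(x)\in S_i$. A coherent ideal $\fa\ne0$ is monomial if every stalk is
generated by monomials in the special parameters. The exponents of the
monomials in $\fa_x$ are constant along each open stratum of $\Delta$.

\begin{defn}[Faces]\label{face}
Let $\fa$ be a monomial ideal and $Z=\prod_{i\in I}C_i\times\{z\}$ a coordinate
subvariety. Put $J=\{i\notin I\mid z_i\in S_i\}$, and fix local parameters $x_i$
at $z_i$ for $i\notin I$. At the generic point of $Z$, the ideal $\fa$ is
generated by monomials $x^\beta$ with $\beta\in\mathbb Z_{\ge0}^J$. If $x^\beta$
is one of the minimal generators, we call $(Z,\beta)$ a \emph{face} of $\fa$ and
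put
$$
\fa_{Z,\beta}=(\fa:x^\beta)\cdot\cO_Z,\qquad
L_{Z,\beta}=(L|_Z)\bl{\fa_{Z,\beta}} .
$$
In particular, $(X,0)$ is a face and $L_{X,0}=L\bl{\fa}$.
\end{defn}

At a point of $Z$, let $y$ denote the special parameters with index in $I$. Then
$\fa_{Z,\beta}$ is generated by the $y^\gamma$ such that $x^\beta y^\gamma\in\fa$.
So it is a monomial ideal on $Z$, and the projection $q:X\to Z$ satisfies
\begin{equation}\label{lift}
x^{r\beta}\cdot q^*f\in\fa^r\quad\text{near } Z,
\text{ for every local section } f\text{ of }\fa_{Z,\beta}^r .
\end{equation}

\begin{lem}\label{trans}
If $(Z',\beta')$ is a face of $\fa_{Z,\beta}$, then $(Z',(\beta,\beta'))$ is a
face of $\fa$, and the two faces define the same ideal on $Z'$.
\end{lem}

\begin{proof}
Suppose that $x^\gamma y^{\gamma'}\in\fa$ at the generic point of $Z'$, with
$(\gamma,\gamma')\le(\beta,\beta')$. Localizing at the generic point of $Z$ gives
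$\gamma=\beta$. Then $y^{\gamma'}\in\fa_{Z,\beta}$, and so $\gamma'=\beta'$. The
equality of ideals follows from the description by generators.
\end{proof}

\begin{prop}\label{curve}
Let $\fa$ be a monomial ideal with blow-up $\pi:Y\to X$, and let $L$ be a
$\bQ$-divisor with all $d_i\ge0$. Let $\Gamma\subset Y$ be a curve that is not
contracted by $\pi$, and let $Z$ be the smallest coordinate subvariety containing
$\pi(\Gamma)$. Assume that $L_{Z,\beta}$ is pseudo-effective for every $\beta$
such that $(Z,\beta)$ is a face. Then $L^{(1)}\bl{\fa}\cdot\Gamma\ge0$.

In particular, if $L_{Z,\beta}$ is pseudo-effective for all faces, then
$(L^{(1)})_{Z,\beta}$ is nef for all faces.
\end{prop}

\begin{proof}
We use the notation of Definition \ref{face}. The curve $\pi(\Gamma)$ dominates
$C_i$ for each $i\in I$. Hence, at its generic point, $\fa$ is generated by the
$x^\beta$ for which $(Z,\beta)$ is a face. Choose one of them that generates
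$\cO_Y(-E)=\fa\cO_Y$ at the generic point of $\Gamma$.

It is enough to prove the inequality for $L+\delta\sum F_i$ for all rational
$\delta>0$. By Lemma \ref{standard} (a), we may thus assume that there is a
non-zero section
$$
s\in H^0(Z,\,rL\otimes\fa_{Z,\beta}^r)
$$
for some $r>0$. By Lemma \ref{key} on $Z$, it has a leading exponent
$(\alpha_i)_{i\in I}$ along $\pi(\Gamma)$ with
$\alpha_i\le r(d_{i+1}+\cdots+d_m)$.

Near a point of $\pi(\Gamma)$, trivialize $rL$ and choose generators $\theta_i$ of
$T_{C_i}(-S_i)$ for $i\in I$. The $\theta_i$ preserve monomial ideals. So, by
\eqref{lift},
$$
x^{r\beta}\cdot q^*(\theta^\alpha s)\in\fa^r .
$$
We view this function as a local section of $\cO_Y(-rE)$ and restrict it to
$\Gamma$. At the generic point of $\Gamma$, the restriction is the product of the
fixed generator $x^{r\beta}$ and the pull-back of the non-zero function
$\theta^\alpha s|_{\pi(\Gamma)}$. By \eqref{leibniz}, these restrictions glue to a
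non-zero regular section on $\Gamma$ of
$$
\pi^*\Bigl(rL+\sum_{i\in I}\alpha_i\,p_i^*(K_{C_i}+S_i)\Bigr)-rE .
$$
This divisor therefore has non-negative degree on $\Gamma$. Since
$\deg(K_{C_i}+S_i)\le\kappa_i$, the first assertion follows.

For the second assertion, apply the first to $\fa_{Z,\beta}$ on $Z$, using Lemma
\ref{trans}. Contracted curves cause no difficulty, because $-E$ is relatively
ample.
\end{proof}

Let $s\ne0$ be a section of $L$. At each point, expand $s$ in the special
parameters, with coefficients that are power series in the other parameters. The
monomials with non-zero coefficient generate the smallest monomial ideal of the
local ring that contains $s$. An expansion on a small polydisc computes these
ideals at all points of the polydisc. So they form a coherent ideal, which is
$\fa(s)$.

\begin{thm}[Positivity theorem]\label{pos}
For every face $(Z,\beta)$ of $\fa=\fa(s)$, we have
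$H^0(Z,L\otimes\fa_{Z,\beta})\ne0$, and $(L^{(1)})_{Z,\beta}$ is nef. In
particular, $L^{(1)}\bl{\fa(s)}$ is nef. The divisor $L^{(1)}$ is also nef.
\end{thm}

\begin{proof}
Since $L$ is effective, all $d_i\ge0$. Expand $s$ along $Z$ in all the $x_i$ with
$i\notin I$. We write exponents as pairs, with first entry indexed by $J$. As
$x^\beta$ is a minimal generator of $\fa(s)$, some exponent $(\beta,\beta'')$
occurs, and no $(\gamma,\gamma'')$ with $\gamma<\beta$ occurs. Take $\beta''$
minimal. Then $(\beta,\beta'')$ is a leading exponent along $Z$. Its coefficient is
a non-zero global section of $L|_Z$, because $p_i^*K_{C_i}|_Z$ is trivial for
$i\notin I$.

If a monomial $y^\gamma$ in the special parameters occurs in this coefficient at a
point of $Z$, then $x^\beta y^\gamma\in\fa(s)$ there. So the coefficient is a
section of $L\otimes\fa_{Z,\beta}$, and Proposition \ref{curve} applies.

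For the last assertion, apply what we have proved with all $S_i$ replaced by
$\emptyset$. Then $\fa(s)=\cO_X$, and the $\kappa_i$ do not increase.
\end{proof}

\section{Dyson's lemma for products of curves}\label{sec3}

\subsection{Numerical criterion}

\begin{defn}[Admissible ideal]\label{adm}
A monomial ideal $\fa$ is \emph{admissible} for $L$ if
$$
\bigl((L^{(k-1)})_{Z,\beta}\bigr)^k\ge0
$$
for every $k$ and every face $(Z,\beta)$ of $\fa$ with $\dim Z=k$.
\end{defn}

Moving a coordinate $z_i$ inside $C_i\setminus S_i$ changes neither
$\fa_{Z,\beta}$ nor the numerical class of $L|_Z$. So these are finitely many
inequalities. Our general form of Dyson's lemma is the following.

\begin{thm}[Dyson's lemma]\label{criterion}
Let $L$ be a divisor on $X$.
\begin{itemize}
\item[(i)] If $s$ is a non-zero section of $L$, then $\fa(s)$ is admissible for $L$.
\item[(ii)] If $\fa$ is admissible for $L$, then $L^{(m-1)}\bl{\fa}$ is
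pseudo-effective and $L^{(m)}\bl{\fa}$ is nef. In particular,
$$
H^0\bigl(X,\,r(L^{(m-1)}+\delta\textstyle\sum F_i)\otimes\fa^r\bigr)\ne0
$$
for every rational $\delta>0$ and all large and divisible $r$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{pos}. Indeed, $L_{Z,\beta}$ is effective, which
settles the case $k=1$. For $k\ge2$, the divisor $(L^{(k-1)})_{Z,\beta}$ is nef.

For (ii), note that the inequalities for $k=1$ give $d_i\ge0$. We claim that
$$
N=(L^{(k-1)})_{Z,\beta}
$$
is pseudo-effective for every face of dimension $k$. Part (ii) follows from this
claim, Proposition \ref{curve} applied to $L^{(m-1)}$, and Lemma \ref{standard}
(a). The claim is clear for $k=1$. Let $k\ge2$, and assume it in lower dimensions.
Let $Y_Z$ be the blow-up of $\fa_{Z,\beta}$, and let $f_i:Y_Z\to C_i$, $i\in I$, be
the projections.

\setcounter{step}{0}
\begin{step}[$N$ is nef on the fibers of each $f_i$]
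A curve in such a fiber is either contracted in $Z$ or lies over a coordinate
subvariety of dimension less than $k$. By induction, $(L^{(k-2)})_{Z',\beta'}$ is
pseudo-effective for every face with $\dim Z'<k$. So the assertion follows from
Lemma \ref{trans} and Proposition \ref{curve}, applied to $L^{(k-2)}|_Z$.
\end{step}

\begin{step}[$N$ is pseudo-effective]
Let $A$ be the pull-back of $\sum_{i\in I}F_i$ to $Y_Z$. By Step 1,
$N^{k-l}\cdot A^l\ge0$ for $l\ge1$. Moreover, $A^k>0$, and $N^k\ge0$ by
admissibility. Hence $(N+\delta A)^k>0$ for every rational $\delta>0$.

Let $A'$ be an ample $\bQ$-divisor on $Y_Z$, put $N'=N+\delta A+A'$, and let $F$ be
a fiber of some $f_i$. Then $N'$ is $f_i$-ample, so $N'+\lambda F$ is ample for
$\lambda\gg0$. Since $F^2\equiv0$, Lemma \ref{standard} (b) gives
$$
\vol(N')\ge(N'+\lambda F)^k-k\lambda(N'+\lambda F)^{k-1}\cdot F=(N')^k .
$$
Let $A'$ tend to $0$. The volume is continuous \cite[Theorem 2.2.44]{la}, so
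$\vol(N+\delta A)\ge(N+\delta A)^k>0$. As $\delta$ is arbitrary, this proves the
claim.\qedhere
\end{step}
\end{proof}

The case $\fa=\cO_X$ describes the nef cone of a product of curves, up to the
error term.

\begin{cor}\label{cone}
Take all $S_i=\emptyset$. If $L$ is pseudo-effective, then $L^{(1)}$ is nef. If
$(L^{(\#I-1)})^{\#I}\cdot C_I\ge0$ for all $I\ne\emptyset$, then $L^{(m)}$ is nef.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{pos} by passing to a limit. The
second is Theorem \ref{criterion} (ii).
\end{proof}

We now compute the numbers in Definition \ref{adm}. Let $W$ be a closed stratum of
$\Delta$ of codimension $l$, and let $P_W\subset\mathbb R_{\ge0}^l$ be the Newton
polyhedron of $\fa$ at the generic point of $W$. For large $T_1,\dots,T_l$, the
volume of $P_W\cap\prod[0,T_i]$ is a polynomial of degree at most one in each
$T_i$. Let $v_W$ be its constant term. We count $X$ as a stratum, with $v_X=1$. If
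$\mathbb R^l_{\ge0}\setminus P_W$ is bounded and $l\ge1$, then $-v_W$ is its volume.
The next formula is of the same kind as Aluffi's formula for Segre classes of
monomial schemes \cite{al}. It applies to each $\fa_{Z,\beta}$ on $Z$.

\begin{lem}\label{formula}
We have
$$
\frac{L\bl{\fa}^m}{m!}=\sum_Wv_W\,\frac{L^{\dim W}\cdot W}{(\dim W)!}.
$$
\end{lem}

\begin{proof}
We may assume that $L$ is integral. For large integers $T_i$, count the monomials
of $\fa$ at the generic point of $W$ with exponent in $\prod[0,T_i)$. The count is a
polynomial of degree at most one in each $T_i$. Let $h_W(\fa)$ be its constant
term. We claim that
$$
\chi(X,L\otimes\fa)=\sum_Wh_W(\fa)\,\chi(W,L|_W).
$$
This holds for $\fa=\cO_X(-D)$ with $D\ge0$ supported on $\Delta$, because
$[\cO_{C_i}(-\sum b_zz)]=[\cO_{C_i}]-\sum b_z[\cO_z]$ in $K_0(C_i)$. Every monomial
ideal is a finite sum of such ideals: to globalize a local generator, add a large
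multiple of the components of $\Delta$ that miss the given point. Intersections of
such ideals are again of this form, and both sides satisfy inclusion-exclusion for
sums and intersections of monomial ideals. This proves the claim.

We apply it to $rL$ and $\fa^r$. For $r\gg0$, the left hand side equals
$\chi(rL\bl{\fa})$. For a fixed large $T$, the number $h_W(\fa^r)$ is a linear
combination of the counts with $T_i\in\{rT,2rT\}$, with coefficients independent of
$r$. Hence $h_W(\fa^r)=v_Wr^l+o(r^l)$. Now compare the coefficients of $r^m$.
\end{proof}

\begin{rem}[Size of the error]\label{error}
Suppose that $d_i\ge\rho d_{i+1}>0$ for all $i$, with $\rho\ge2$, and put
$\kappa=\max\kappa_i$. By induction on $l$,
$$
L^{(l)}=L+\sum\delta_id_iF_i,\qquad
0\le\delta_i\le\Bigl(1+\frac{\kappa}{\rho-1}\Bigr)^l-1 .
$$
A divisor $G$ on $C_I$ with degrees $d_i(G)\ge0$ has
$h^0(G)\le\prod_{i\in I}(d_i(G)+1)$, as one sees by restricting to $d_i(G)+1$
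fibers and using induction. So a nef $G$ satisfies
$0\le G^{\#I}\le(\#I)!\prod_{i\in I}d_i(G)$. If $L$ is effective, we may expand
around the nef divisor $L^{(1)}$ and obtain
$$
(L^{(l)})^{\#I}\cdot C_I=L^{\#I}\cdot C_I+O(1/\rho)\prod_{i\in I}d_i .
$$
The implied constant depends only on $m$, $l$ and $\kappa$.
\end{rem}

\subsection{A generalization of Vojta's inequality}

We specialize to the ideals $\cI_a$ of Definition \ref{type}, with
$S_i=\{p_i(\zeta_j)\}_j$. For $Z=\prod_{i\in I}C_i\times\{z\}$ we have
$\mu(Z)=\sum_{\zeta_j\in Z}\prod_{i\in I}a_{ji}$.

\begin{thm}\label{vojta}
Assume that $H^0(X,L\otimes\cI_a)\ne0$, and that
$$
\mu(Z)\le(L^{(1)})^{\dim Z}\cdot Z
$$
for every coordinate subvariety $Z\ne X$. Then
$$
\sum_{j=1}^Ma_{j1}\cdots a_{jm}\le(L^{(2)})^m .
$$
\end{thm}

\begin{proof}
By Remark \ref{scale}, we may assume that $a$ is integral. The ideal $\cI_a$ is
monomial with finite cosupport. So its faces are the pairs $(Z,0)$, with ideals
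$\cI_a\cO_Z$. By Theorem \ref{pos}, $L^{(1)}$ is nef. By Lemmas \ref{standard} (c)
and \ref{mult}, $(L^{(1)})_{Z,0}$ is pseudo-effective for $Z\ne X$. It is
pseudo-effective for $Z=X$ because $L\otimes\cI_a$ has a non-zero section.
Proposition \ref{curve}, applied to $L^{(1)}$, shows that $L^{(2)}\bl{\cI_a}$ is
nef. Its self-intersection number is $(L^{(2)})^m-\mu(X)$.
\end{proof}

The bound is asymptotically sharp. Indeed, if $a$ is integral and
$\mu(X)<(L^{(1)})^m$, then $rL^{(1)}\otimes\cI_{ra}$ has a non-zero section for
some $r$, by Lemma \ref{standard}.

\begin{cor}\label{vojta2}
Assume that $m\ge2$, that all $d_i>0$, and that no two of the $\zeta_j$ share a
coordinate. Suppose that a non-zero section of $L$ has index at least $t_j$ at
$\zeta_j$. With $\tau$ as in the introduction, we have
$$
\sum_{j=1}^MV(\min\{t_j,\tau\})\le\frac{(L^{(2)})^m}{m!\,d_1\cdots d_m}.
$$
If $d_i\ge\rho d_{i+1}$ for all $i$, with $\rho\ge2$, then the right hand side is
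$L^m/(m!\,d_1\cdots d_m)+O(1/\rho)$. The implied constant depends only on $m$, $M$
and the genera.
\end{cor}

\begin{proof}
A coordinate subvariety $Z\ne X$ contains at most one $\zeta_j$. So Theorem
\ref{vojta} applies with $a_{ji}=\min\{t_j,\tau\}\,d_i$, after we discard the points
where this is zero. The choice $I=\{m\}$ shows that $\tau\le1$, and $V(t)=t^m/m!$
for $0\le t\le1$. The last assertion is Remark \ref{error}.
\end{proof}

The truncation at $\tau$ cannot be removed.

\begin{ex}\label{counter}
Let $C$ be an elliptic curve and $X=C^3$. For an integer $N\ge2$, let $D$ be the
divisor $\{x_2=Nx_1\}$, let $F_3=\{x_3=0\}$, and put $L=ND+F_3$. Then
$(d_1,d_2,d_3)=(N^3,N,1)$. Since $D^2\equiv0$ and $F_3^2\equiv0$, we have $L^3=0$.
The section defining $ND+F_3$ has index at least $1$ at the origin, and $V(1)=1/6$.
So \eqref{classical} fails as $N\to\infty$, already for $M=1$.
\end{ex}

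\begin{cau}
Corollary \ref{vojta2} does not contain the inequalities of \cite{ev} and
\cite{v1}, which allow indices greater than $1$. That range is covered by Theorem
\ref{criterion}, but for general $L$ we do not have a closed formula in it. For
$m=2$, Vojta's error term is smaller than ours by a constant factor.
\end{cau}

\section{Factors of higher dimension}\label{sec4}

In this section $X=X_1\times\cdots\times X_m$, where $X_i$ is a projective variety
of dimension $n_i\ge1$, embedded by a very ample divisor $H_i$. We put $n=\sum n_i$.
For positive rational numbers $d_i$ we put $H=\sum d_ip_i^*H_i$, and we call $H$
\emph{$\rho$-decreasing} if $d_i\ge\rho d_{i+1}$ for all $i$. We always take
$\rho\ge1$.

\subsection{Reduction to product subvarieties}

We use the geometric part of Faltings' product theorem in the following form. See
\cite[\S3]{fa}, and \cite{eve} for explicit constants.

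\begin{thm}[Product theorem]\label{product}
Let $P=\bP^{k_1}\times\cdots\times\bP^{k_l}$ with $l\ge2$ and $k_i\ge1$, and let
$\eta>0$. There are $\rho'$ and $B'$ with the following property. Let $Q\ne0$ be a
form on $P$ of multidegree $(e_1,\dots,e_l)$ with $e_i\ge\rho'e_{i+1}>0$. Then every
irreducible component of the locus where $Q$ has index at least $\eta$, with respect
to $(e_1,\dots,e_l)$, lies in a proper product subvariety of $P$ whose factors have
degree at most $B'$.\end{thm}

We also need derivations on singular subvarieties. They are constructed by
projection, as in \cite{fa}, except that ours vanish at the marked points.

\begin{lem}\label{der}
Let $W\subset\bP^N$ be a variety of dimension $k\ge1$ and degree at most $B$, and let
$S\subset W$ consist of at most $M$ points. Let $c\ge NB+M+1$ be an integer. There are
a finite linear projection $\varphi=(x_0:\cdots:x_k):W\to\bP^k$ and a form $g$ of
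degree $c$, divisible by $x_0$ and non-zero on $W$, with the following properties.
\begin{itemize}
\item[(a)] The map $\varphi$ is \'etale on $\{g\ne0\}$.
\item[(b)] Put $\partial_l=\partial/\partial(x_l/x_0)$ for $1\le l\le k$. Then
$g\partial_l$ extends to a derivation $\cO_W\to\cO_W(c)$ whose values vanish on $S$.
\end{itemize}
\end{lem}

\begin{proof}
Choose coordinates $x_0,\dots,x_N$ such that $x_0,\dots,x_k$ have no common zero on
$W$. For $\nu>k$, let $P_\nu(x_0,\dots,x_k,x_\nu)$ be the irreducible equation of the
corresponding projection of $W$ to $\bP^{k+1}$. It has degree at most $B$. The form
$g_0=\prod_{\nu>k}\partial P_\nu/\partial x_\nu$ is non-zero on $W$.

On the fraction field of the homogeneous coordinate ring of $W$ we have
$\partial x_\nu/\partial x_l=-(\partial P_\nu/\partial x_l)/(\partial P_\nu/\partial x_\nu)$.
So $g_0\,\partial/\partial x_l$ preserves this ring, and
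$g_0\partial_l=x_0g_0\,\partial/\partial x_l$ maps $\cO_W$ to $\cO_W(\deg g_0)$. Where
$g_0\ne0$, the map $\varphi$ is unramified. It is \'etale there, because it is a
dominant map from a variety to a normal variety.

Let $h$ be a product of at most $M$ linear forms that vanishes on $S$ but not on $W$.
We take $g=x_0^eg_0h$, with $e\ge1$ chosen so that $\deg g=c$.
\end{proof}

\begin{prop}\label{descent}
Fix the $(X_i,H_i)$, an integer $M$, and a rational number $0<\varepsilon\le1$. There
is $\rho$ with the following property. Let $H$ be $\rho$-decreasing, let $L$ be a
$\bQ$-divisor with $H-L$ nef, and let $\cI=\cI_a$ for some $M$ points and some integral
$a$. Assume that $(L|_Z)\bl{\cI\cO_Z}$ is pseudo-effective for every product subvariety
$Z\subset X$ of positive dimension. Then $(L+\varepsilon H)\bl{\cI}$ is nef.
\end{prop}

\begin{proof}
We follow the descent by which Faltings proves ampleness in \cite[\S4]{fa}, and keep
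track of $\cI$. Let $\Gamma\subset X$ be a curve and $\widetilde\Gamma$ its strict
transform. It suffices to show that
\begin{equation}\label{goal}
(L+\varepsilon H)\bl{\cI}\cdot\widetilde\Gamma\ge0 .
\end{equation}
We prove the following assertion by induction on $k$. For every $B$ there is $\rho(k,B)$
such that \eqref{goal} holds whenever $H$ is $\rho(k,B)$-decreasing and $\Gamma$ lies in
a product subvariety $Z=\prod Z_i$ with $\dim Z\le k$ and all $\deg Z_i\le B$. The case
$k=0$ is vacuous, and the case $Z=X$ is the proposition.

If only one $Z_i$ has positive dimension, then $\Gamma$ is itself a product subvariety
and \eqref{goal} holds by assumption. So we assume that at least two do, and we ignore
the factors that are points.

\setcounter{step}{0}
\begin{step}[Projections]
Apply Lemma \ref{der} to each $Z_i$ and the points $p_i(\zeta_j)$ on it. We obtain
$\varphi_i$, $g_i$ and $\partial_{il}$, with a common $c$ that depends only on $B$, $M$
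and the embeddings. If $g_i$ vanishes on $p_i(\Gamma)$, we replace $Z_i$ by a component
of $Z_i\cap\{g_i=0\}$ containing $p_i(\Gamma)$. Its degree is at most $cB$, and we
conclude by induction. So we may assume that no $g_i$ vanishes identically on $\Gamma$.

By Lemma \ref{standard} (a), for large and divisible $r$ there are non-zero sections
$$
s\in H^0\bigl(Z,\,r(L+\tfrac\varepsilon2H)\otimes\cI^r\cO_Z\bigr),\qquad
s'\in H^0\bigl(Z,\,r(2H-L-\tfrac\varepsilon2H)\bigr).
$$
The second exists because its divisor is ample. Consider multi-indices
$\alpha=(\alpha_{il})$ with $\partial^\alpha s|_\Gamma\ne0$, and choose one that minimizes
$$
\sigma=\sum_i|\alpha_i|/d_i,\qquad\text{where } |\alpha_i|=\sum_l\alpha_{il}.
$$
Thus $\sigma$ is the index of $s$ at a general point of $\Gamma$, with respect to the $d_i$.
\end{step}

\begin{step}[The case $\sigma\le r\varepsilon/(2c)$]
Near any point of $\Gamma$, trivialize the line bundles involved. Then each
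$g_i\partial_{il}$ becomes a derivation of $\cO_Z$. By Lemma \ref{der} (b), it preserves
all the ideals $\fm_{ji'}\cO_Z$, and hence $\cI^r\cO_Z$. Apply each $g_i\partial_{il}$ to
$s$ exactly $\alpha_{il}$ times, and restrict to $\Gamma$. All $\partial^\gamma s$ with
$\gamma<\alpha$ vanish on $\Gamma$. So the result is
$\prod g_i^{|\alpha_i|}\cdot\partial^\alpha s|_\Gamma$, and these local expressions glue to
a non-zero section of
$$
\Bigl(r(L+\tfrac\varepsilon2H)+c\sum|\alpha_i|\,p_i^*H_i\Bigr)\otimes\cI^r\cO_\Gamma .
$$
Since $c|\alpha_i|\le c\sigma d_i\le r\varepsilon d_i/2$, we obtain \eqref{goal}.
\end{step}

\begin{step}[The case $\sigma>r\varepsilon/(2c)$]
The map $\varphi=\prod\varphi_i$ is finite of degree $\delta\le B^m$. The norm $Q$ of $ss'$
is a non-zero form of multidegree $(2\delta rd_i)_i$, and $ss'$ divides $\varphi^*Q$. As
$\varphi$ is \'etale at a general point of $\Gamma$, the index of $Q$ along
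$\varphi(\Gamma)$, with respect to its multidegree, is at least
$$
\frac{\sigma}{2\delta r}\ge\frac{\varepsilon}{4cB^m}=:\eta .
$$
Take $\rho'$ and $B'$ from Theorem \ref{product} for this $\eta$, large enough for all of
the finitely many possible targets of $\varphi$. If $H$ is $\rho'$-decreasing, then for
some $i$ the set $\varphi_i(p_i(\Gamma))$ lies in a proper subvariety of degree at most
$B'$. It then lies in a hypersurface of degree at most $B'$. Hence $p_i(\Gamma)$ lies in a
proper subvariety of $Z_i$ of degree at most $BB'$, and we conclude by induction.\qedhere
\end{step}
\end{proof}

\subsection{Dyson's lemma}

\begin{thm}[Dyson's lemma in higher dimension]\label{higher}
Fix the $(X_i,H_i)$, an integer $M$, and a rational number $0<\varepsilon\le1$. There is
$\rho$ with the following property. Let $H$ be $\rho$-decreasing, and let $L$ be a divisor
with $H-L$ nef. Let $\zeta_1,\dots,\zeta_M$ and $a$ be as in Definition {\em\ref{type}}, and
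assume that
\begin{equation}\label{proper}
\mu(Z)\le L^{\dim Z}\cdot Z
\end{equation}
for every product subvariety $Z$ with $0<\dim Z<n$.
\begin{itemize}
\item[(i)] If $H^0(X,L\otimes\cI_a)\ne0$, then $\mu(X)\le(L+\varepsilon H)^n$.
\item[(ii)] Let $a$ be integral. If $H^0(X,L\otimes\cI_a)\ne0$, or if $\mu(X)\le L^n$, then
$(L+\varepsilon H)\bl{\cI_a}$ is nef.
\end{itemize}
\end{thm}

Note that $\rho$ depends neither on $L$, nor on the points, nor on $a$.

\begin{proof}
By Remark \ref{scale} and Lemmas \ref{standard} (c) and \ref{mult}, part (i) follows from
(ii). We put
$$
N_\lambda=(L+\lambda H)\bl{\cI_a},\qquad
\eta=\frac1{4n}\Bigl(\frac{\varepsilon}{1+\varepsilon}\Bigr)^{n-1},\qquad
\varepsilon'=\frac{\eta\varepsilon}{1+\varepsilon},
$$
and take $\rho$ from Proposition \ref{descent} for $\varepsilon'$. The divisor $N_\lambda$ is
nef for $\lambda\gg0$. So it suffices to prove the following: if $\lambda\ge\varepsilon$ is
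rational and $N_\lambda$ is nef, then $N_{(1-\eta)\lambda}$ is nef.

\setcounter{step}{0}
\begin{step}[Estimates on product subvarieties]
Let $Z$ be a product subvariety of dimension $k\ge1$ that satisfies \eqref{proper}, and let
$\widetilde Z$ be its strict transform. For $0<l<k$, the cycle $H^l\cdot Z$ is numerically a
non-negative combination of proper product subvarieties of dimension $k-l$. Hence
$L^{k-l}\cdot H^l\cdot Z\ge0$ by \eqref{proper}. Therefore
$$
N_\lambda^k\cdot\widetilde Z=(L+\lambda H)^k\cdot Z-\mu(Z)\ge\lambda^k\,H^k\cdot Z .
$$
Since $N_\lambda$ is nef and $\cI_a$ has finite cosupport, $L+\lambda H$ is nef. As $H-L$ is
also nef, we have
$$
N_\lambda^{k-1}\cdot\pi^*H\cdot\widetilde Z=(L+\lambda H)^{k-1}\cdot H\cdot Z
\le(1+\lambda)^{k-1}H^k\cdot Z .
$$
By the choice of $\eta$, we have $\lambda^k>2k\eta\lambda(1+\lambda)^{k-1}$. So Lemma
\ref{standard} (b) shows that $N_{(1-2\eta)\lambda}=N_\lambda-2\eta\lambda\,\pi^*H$ is big on
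$\widetilde Z$.
\end{step}

\begin{step}[Lowering $\lambda$]
Step 1 applies to every $Z\ne X$, and also to $Z=X$ if $\mu(X)\le L^n$. If instead
$L\otimes\cI_a$ has a non-zero section, then $N_0$ is effective. In both cases,
$N_{(1-2\eta)\lambda}$ is pseudo-effective on every $\widetilde Z$.

We apply Proposition \ref{descent} to $L+(1-2\eta)\lambda H$, with $(1+\lambda)H$ in place of
$H$. It shows that $N_{\lambda'}$ is nef for
$$
\lambda'=(1-2\eta)\lambda+\varepsilon'(1+\lambda)\le(1-\eta)\lambda .
$$
Hence $N_{(1-\eta)\lambda}$ is nef.\qedhere
\end{step}
\end{proof}

Some hypothesis such as \eqref{proper} is necessary, even when $L=H$ and no two points share a
coordinate. For example, let $X_1=\bP^2$, and suppose that all the $p_1(\zeta_j)$ lie on a line
$\{\ell=0\}$. A section divisible by $\ell^{d_1}$ has index at least $1$ at every $\zeta_j$,
however large $M$ is. We close by showing that \eqref{proper} is automatic in the critical
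range when the points are numerous and well spread.

\begin{defn}\label{spreaddef}
Let $X_i$ be smooth and $0<c\le1$. A list of distinct points of $X_i$ is \emph{$c$-spread} if,
for every $r$, the Seshadri constant of $H_i$ at any $r$ of the points is at least
$c\,r^{-1/n_i}$.
\end{defn}

Very general points are $\frac12$-spread. Indeed, put $b=\lceil r^{1/n_i}\rceil$, and take a
reduced finite intersection of $n_i$ members of $|bH_i|$. It has at least $r$ points, and the
Seshadri constant at any $r$ of them is at least $1/b$. By semicontinuity, the same bound holds
at very general points.

\begin{cor}\label{spread}
Let $m\ge2$, let the $X_i$ be smooth, and let $0<c\le1$. There is $M_0$ such that, for every
$M\ge M_0$ and $\varepsilon>0$, there is $\rho$ with the following property. Let
$\zeta_1,\dots,\zeta_M$ be points whose projections to each $X_i$ are $c$-spread. Let $H$ be
$\rho$-decreasing, with integral $d_i$. If a non-zero section of $H$ has index at least $t>0$ at
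every $\zeta_j$, then
$$
M\,\frac{t^n}{n!}\le(1+\varepsilon)\prod_{i=1}^m\frac{H_i^{n_i}}{n_i!}.
$$
\end{cor}

\begin{proof}
We may assume that $\varepsilon<1$. Put
$$
v=\frac{H^n}{\prod d_i^{n_i}}=n!\prod_i\frac{H_i^{n_i}}{n_i!}.
$$
We have to show that $Mt^n\le(1+\varepsilon)v$. By decreasing $t$ in a counterexample, we may
assume that $Mt^n\le2v$. By Theorem \ref{higher} (i), applied with a smaller $\varepsilon$, it
suffices to check \eqref{proper} for $L=H$ and $a_{ji}=td_i$.

Let $Z=\prod Z_i$, $k_i=\dim Z_i$, and $0<k=\sum k_i<n$. Let $\nu_{i1}\ge\cdots\ge\nu_{iM}$ be the
multiplicities of $Z_i$ at the $p_i(\zeta_j)$, in decreasing order. By Definition
\ref{spreaddef},
$$
r\,\nu_{ir}\,(c\,r^{-1/n_i})^{k_i}\le\deg Z_i .
$$
This also holds for $k_i=0$, because the points are distinct. Put $\theta=(n-k)/(n-\frac12)$.
Since $m\ge2$, every $n_i\le n-1$, and so $\theta\le\sum(1-k_i/n_i)$. Since $k\ge1$, we also have
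$1-\theta\ge1/(2n)$. The rearrangement inequality gives
$$
\sum_{j}\prod_i\mult_{p_i(\zeta_j)}Z_i\le\sum_{r=1}^M\prod_i\nu_{ir}
\le c^{-k}\prod_i\deg Z_i\cdot\sum_{r=1}^Mr^{-\theta},
$$
and the last sum is at most $2nM^{1-\theta}$. Moreover, $H^k\cdot Z\ge\prod d_i^{k_i}\deg Z_i$ and
$t^k\le(2v/M)^{k/n}$. Therefore
$$
\frac{\mu(Z)}{H^k\cdot Z}\le2n\,c^{-k}(2v)^{k/n}\,M^{(n-k)/n-\theta}.
$$
The exponent of $M$ is negative. So the right hand side is at most $1$ for all $0<k<n$ once $M$ is
large.
\end{proof}

\begin{rem}
The constant in Corollary \ref{spread} is optimal. If $Mt^n<v$, then by Lemma \ref{standard} some
multiple of $H$ has a non-zero section with index at least $t$ at every $\zeta_j$, with respect to
its own degrees.
\end{rem}

\begin{thebibliography}{EV}

\bibitem[Al]{al} P.~Aluffi, Segre classes as integrals over polytopes,
J. Eur. Math. Soc. {\bf 18} (2016), 2849--2863.

\bibitem[B]{bo} E.~Bombieri, On the Thue--Siegel--Dyson theorem,
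Acta Math. {\bf 148} (1982), 255--296.

\bibitem[D]{dy} F.~J.~Dyson, The approximation to algebraic numbers by rationals,
Acta Math. {\bf 79} (1947), 225--240.

\bibitem[EV]{ev} H.~Esnault and E.~Viehweg, Dyson's lemma for polynomials in several
variables (and the theorem of Roth), Invent. Math. {\bf 78} (1984), 445--490.

\bibitem[Ev]{eve} J.-H.~Evertse, An explicit version of Faltings' Product Theorem and an
improvement of Roth's lemma, Acta Arith. {\bf 73} (1995), 215--248.

\bibitem[F]{fa} G.~Faltings, Diophantine approximation on abelian varieties,
Ann. of Math. (2) {\bf 133} (1991), 549--576.

\bibitem[L]{la} R.~Lazarsfeld, {\em Positivity in algebraic geometry I},
Springer, Berlin, 2004.

\bibitem[N]{na} M.~Nakamaye, Dyson's lemma and a product theorem,
Invent. Math. {\bf 121} (1995), 355--377.

\bibitem[Vi]{vi} C.~Viola, On Dyson's lemma,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 12} (1985), 105--135.

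\bibitem[V1]{v1} P.~Vojta, Dyson's lemma for products of two curves of arbitrary genus,
Invent. Math. {\bf 98} (1989), 107--113.

\bibitem[V2]{v2} P.~Vojta, Siegel's theorem in the compact case,
Ann. of Math. (2) {\bf 133} (1991), 509--548.

\bibitem[W]{we} M.~Wessler, A geometric version of Dyson's lemma for factors of arbitrary
dimension, preprint.

\end{thebibliography}

\end{document}
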